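\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\HLJ}{\mathrm{HLJ}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\coNEXP}{\mathsf{coNEXP}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Stable Logics and Hypersequent Calculi:\\ a Complexity Dichotomy and its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

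\section{Introduction}

General methods for defining analytic calculi, or for proving the finite model property, establish the decidability of infinitely many logics at once. They say much less about complexity. The resulting procedures manipulate exponentially large objects even for logics that are known to be in $\PSPACE$ or in $\coNP$. One would like to know whether this cost is an artefact of the method, or whether some logic within its scope is really that hard.

We answer this question for the \emph{stable logics} over intuitionistic logic $\IPC$ and over the modal logics S4 and K4 \cite{BB17,BBIe16,BBI16,BBI18,Ilin18}. We prove that every consistent, finitely axiomatisable stable logic over $\IPC$ or S4 is either $\coNP$-complete or $\PSPACE$-complete, and that one can decide from the axioms which case holds. Over K4, in contrast, we construct a finitely axiomatisable stable logic that is complete for $\coNEXP^{\NP}$, at the second level of the exponential hierarchy. This is the worst possible case.

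A logic is stable if it is determined by a class of frames closed under relation-preserving images. These logics mark the scope of two general methods: $(i)$ filtration, and $(ii)$ structural hypersequent rules.

Concerning $(i)$, stable logics are to ordinary filtration what subframe logics are to selective filtration. Their non-theorems have countermodels of exponential size. Guessing such a model, and checking with an oracle that its frame validates the axioms, places each finitely axiomatisable stable logic in $\coNEXP^{\NP}$.

Concerning $(ii)$, Ciabattoni, Galatos and Terui \cite{CGT08} turned all axioms in the class $\mathcal{P}_3$ into structural rules that preserve cut-elimination for the intuitionistic hypersequent calculus $\HLJ$. Lauridsen \cite{Lau19} showed that the intermediate logics obtained in this way are stable and have first-order frame conditions, which lowers the filtration bound to $\coNEXP$. Ciabattoni, Lang and Ramanayake \cite{CLR21} embedded these logics into $\IPC$, in general by means of exponentially many axiom instances. Our dichotomy determines the exact complexity of each of them. (For substructural hypersequent calculi the known bounds are much higher, see \cite{BGR26}.)

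Exact bounds were available for particular stable logics, such as $\IPC$, $\KC$, S4, S4.2, S4.3 and the basic logics of bounded width, see, e.g., \cite{CZ97,Lad77,ON80,Sha22,Sta79}. To the best of our knowledge, no general upper bound better than those above was known, and no finitely axiomatisable stable logic was known to be hard for a class above $\PSPACE$.

The difficult part of the dichotomy is the $\PSPACE$ upper bound. The frame conditions of a stable logic relate points on different branches of a model, so countermodels cannot be explored one branch at a time. We show that all this interaction can be confined to a \emph{core}, an upper part of the frame whose width depends only on the logic. After one initial case distinction on the core, what remains is an ordinary S4 problem.

For the lower bound over K4 we use irreflexive points to control relation-preserving maps. We take this device from Takahashi \cite{Tak26}, who employed it to reduce parity to the validity of a K4-stable logic in a given finite frame. Here it serves to encode constraint satisfaction problems of exponential size into formulae.

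\medskip

\noindent Section~\ref{sec:pre} fixes the terminology, and Section~\ref{sec:forbidden} describes stable logics by forbidden images. Section~\ref{sec:main} contains the main results: the polynomial space algorithm (Section~\ref{sec:pspace}), the construction of cores on which it rests (Section~\ref{sec:cores}), the dichotomy (Section~\ref{sec:dichotomy}) and the case of K4 (Section~\ref{sec:k4}). Section~\ref{sec:app} draws the consequences for hypersequent calculi.

\section{Preliminaries}\label{sec:pre}

We refer to \cite{CZ97} for the standard facts on modal and intermediate logics. The complexity of a logic is that of its set of theorems, under polynomial-time many-one reductions.

A \emph{frame} is a finite set with a transitive relation $R$. We say that $u$ \emph{sees} $v$ if $uRv$. A \emph{root} is a point that sees all other points. An \emph{upset}, or generated subframe, is a subset closed under $R$. All frames are \emph{K4-frames}, the preorders are \emph{S4-frames}, and the partial orders are \emph{$\IPC$-frames}.

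A map $f$ between frames is \emph{stable} if $uRv$ implies $f(u)Rf(v)$. If $f\colon W\to F$ is stable and onto, then $F$ is a \emph{stable image} of $W$.

\begin{definition}\label{def:stable}
Let $M$ be $\IPC$, S4 or K4. An \emph{$M$-stable logic} is the logic of a class $\mathcal K$ of $M$-frames such that every $M$-frame which is a stable image of a member of $\mathcal K$ belongs to $\mathcal K$.
\end{definition}

The original definitions use algebras or descriptive frames, and are equivalent to this one by filtration \cite{BBI16,BBI18}. We need filtration in the following form. If a formula with $n$ subformulae is refuted in a (possibly infinite) Kripke model of $M$, then it is refuted in an $M$-frame with at most $2^n$ points which is a stable image of that model. In the modal cases the fibres of the stable map are defined by formulae.

\begin{example}
The logic $\KC=\IPC+(\neg p\vee\neg\neg p)$ is the logic of the finite partial orders with a greatest point, and S4.2 is the logic of the finite preorders with a greatest point. Both are stable. So are G\"odel logic and S4.3, the logics of the linear frames.
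\end{example}

\noindent\emph{Notation}. In a preorder, ``below'' means $\le$. We write $u\sim v$ if $u\le v\le u$, and $u<v$ if $u\le v$ and $v\not\le u$. The $\sim$-classes are the \emph{clusters}, and the quotient by $\sim$ is the \emph{skeleton}. We put
\[
\up u=\{v: u\le v\},\qquad V_u=\{v: u<v\}.
\]
A \emph{chain} is a set of pairwise comparable points, and an \emph{antichain} is a set of pairwise incomparable points. The \emph{width} of a set is the maximal size of an antichain in it. A preorder $W$ of width at most $c$ is a union of $c$ chains, by Dilworth's theorem. It has at most $(|W|+1)^c$ upsets, since each upset is generated by an antichain. Finally, $\Box^+\varphi$ stands for $\varphi\wedge\Box\varphi$ and $\Diamond^+\varphi$ for $\varphi\vee\Diamond\varphi$.

\section{From logics to forbidden images and back}\label{sec:forbidden}

The two lemmas of this section restate known facts on stable formulae \cite{BB17,BBI18} in the form that we use.

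\begin{definition}
Let $\FF$ be a finite set of frames, each having a reflexive root. A frame is \emph{$\FF$-free}, or simply \emph{free}, if no member of $\FF$ is a stable image of it.
\end{definition}

\begin{remark}\label{rem:free}
Stable images of free frames are free. Upsets of free frames are free as well: a stable map from an upset onto $F\in\FF$ extends to the whole frame by sending the remaining points to a reflexive root of $F$.
\end{remark}

\subsubsection*{From logics to forbidden images}

\begin{lemma}\label{lem:toframes}
Let $M$ be $\IPC$ or {\rm S4}, and let $L$ be a finitely axiomatisable $M$-stable logic. There is a finite set $\FF$ of rooted $M$-frames such that $L$ is the logic of the $\FF$-free $M$-frames.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be as in Definition~\ref{def:stable}, and let $L=M+\alpha$, where $\alpha$ has $n$ subformulae. A rooted upset of a frame in $\mathcal K$ is a stable image of that frame (send the other points to its root), so it belongs to $\mathcal K$. By the Jankov--Fine theorem, each finite rooted frame for $L$ is a p-morphic image of such an upset. Hence a rooted $M$-frame validates $\alpha$ iff it belongs to $\mathcal K$.

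Let $\FF$ consist, up to isomorphism, of the rooted $M$-frames with at most $2^n$ points that refute $\alpha$. The members of $\mathcal K$ are free. A rooted $M$-frame outside $\mathcal K$ refutes $\alpha$, so by filtration it has a stable image in $\FF$. Thus $\mathcal K$ and the class of free $M$-frames have the same rooted members. Both are closed under rooted upsets, so they have the same logic.
\end{proof}

\subsubsection*{From forbidden images to logics}

Given a frame $F$, take a variable $p_x$ for each $x\in F$ and put
\[
\mathrm{map}(F)=\Box^+\Big(\bigvee_x p_x\wedge\bigwedge_{x\ne y}\neg(p_x\wedge p_y)\wedge\bigwedge_x\big(p_x\to\Box\bigvee_{xRy}p_y\big)\Big).
\]
This formula holds at $w$ iff the variables $p_x$ describe a stable map from the upset generated by $w$ to $F$.

\begin{lemma}\label{lem:tologics}
For each finite set $\FF$ of frames with reflexive roots, the logic of the $\FF$-free {\rm K4}-frames is {\rm K4}-stable and finitely axiomatisable.
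\end{lemma}

\begin{proof}
Stability follows from Remark~\ref{rem:free}. Let $L$ extend K4 by the axioms
\[
\gamma(F)=\neg\Big(\mathrm{map}(F)\wedge\bigwedge_{x\in F}\Diamond^+p_x\Big)\qquad(F\in\FF).
\]
By the same remark they are valid in all free frames. Conversely, let $\varphi\notin L$ fail at a point $w$ of the canonical model of $L$. Filtrating the submodel generated by $w$ gives a frame $W$ that refutes $\varphi$, and a stable map $\pi$ onto $W$ with definable fibres. Suppose that $g$ maps $W$ stably onto some $F\in\FF$. Replacing each $p_x$ by a formula that defines $(g\pi)^{-1}(x)$, we obtain an instance of $\gamma(F)$ that fails at $w$. This is impossible, so $W$ is free.
\end{proof}

\section{The complexity of stable logics}\label{sec:main}

\subsection{Deciding free preorders in polynomial space}\label{sec:pspace}

Throughout Section~\ref{sec:pspace} all frames are preorders, and we allow the empty one. We fix a finite set $\FF$ of rooted preorders and a number $k\ge1$ such that $|F|\le k$ for all $F\in\FF$.

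Let $F_\bot$ be $F$ with a new point $\bot$ strictly below all others. We call the points of $F$ \emph{colours}. The \emph{support} of a stable map $f\colon W\to F_\bot$ is the upset $\{u: f(u)\ne\bot\}$. The map is an \emph{$F$-colouring} if its image contains $F$. Since $\bot$ can be replaced by a root of $F$, a frame has an $F$-colouring iff $F$ is a stable image of it.

\begin{definition}\label{def:core}
Let $\VV$ be a family of upsets of a frame $C$. The frame $C[\VV]$ is obtained by adding to $C$, for each $V\in\VV$, $k$ new points. Each of them sees itself and the points of $V$, sees nothing else, and is seen by no other point.

An upset $C$ of a frame $W$ is a \emph{core} of $W$ if $C[\VV]$ is free for
$\VV=\{C\cap\up u: u\in W\setminus C\}$.
\end{definition}

The next lemma says that the part of a frame outside a core can be rebuilt at will, as long as its points see enough of the core.

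\begin{lemma}\label{lem:extension}
Let $C$ be an upset of $W$, and let $\VV$ be a family of upsets of $C$ such that $C[\VV]$ is free. If for each $u\in W\setminus C$ there is $V\in\VV$ with $V\subseteq\up u$, then $W$ is free.
\end{lemma}

\begin{proof}
Suppose that $f$ is an $F$-colouring of $W$, with $F\in\FF$. Keep $f$ on $C$. For each colour $x\notin f(C)$ choose $u\in W\setminus C$ with $f(u)=x$, and $V\in\VV$ with $V\subseteq\up u$. Give the colour $x$ to a still unused new point for $V$; there is one because $|F|\le k$. Send the remaining new points to $\bot$. Since $x\le f(v)$ for all $v\in V$, this is an $F$-colouring of $C[\VV]$, a contradiction.
\end{proof}

\begin{example}\label{ex:twochains}
Let $F_1$ consist of a root and three maximal points. Let $F_2$ consist of a root, two maximal points $s,t$, and two further, incomparable points below $t$ but not below $s$. A rooted partial order is $\{F_1,F_2\}$-free iff it has at most two maximal points and, for each of them, the points not below it form a chain. If there are two maximal points, the union of the two chains is a core. This core can be arbitrarily large, but it has width~$2$.
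\end{example}

The example is typical. Section~\ref{sec:cores} shows (Lemma~\ref{lem:core}) that
\begin{quote}
there is a constant $c$, depending only on $\FF$, such that every free frame has a core of width at most $c$.
\end{quote}
To make the core small it then suffices to bound the size of chains.

\begin{lemma}\label{lem:chains}
If a modal formula $\varphi$ with $n$ subformulae is satisfiable in a free frame, then it is satisfiable in a free frame whose chains have at most $(n+1)^2$ points.
\end{lemma}

\begin{proof}
Let $\varphi$ hold at $w$ in a model on a free frame $W$. Let $b(u)$ be the set of subformulae $\Box\psi$ of $\varphi$ that are true at $u$. In each non-empty fibre of $b$ select one point, which is $w$ in the fibre of $w$. For each subformula $\psi$ that fails somewhere in the fibre, select also a point of the fibre where it fails. Let $W'$ be the set of selected points, with the old valuation, and with $u$ below $v$ iff $b(u)\subseteq b(v)$.

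A chain of $W'$ meets at most $n+1$ fibres, each in at most $n+1$ points. Fixing the selected points, and sending every other point to a selected point of its fibre, gives a stable map from $W$ onto $W'$. So $W'$ is free.

By induction, the subformulae of $\varphi$ keep their truth values at each $u\in W'$. Indeed, if $\Box\psi\in b(u)\subseteq b(v)$, then $\psi$ holds at $v$ by reflexivity. If $\Box\psi\notin b(u)$, then $\psi$ fails at some $v\ge u$ in $W$. Hence it fails at a selected point of the fibre of $v$, and this point is above $u$ in $W'$.
\end{proof}

\subsubsection*{The algorithm}

Input: a modal formula $\varphi$ with $n$ subformulae. The algorithm is non-deterministic.
\begin{enumerate}
\item Guess a preorder $C$ with at most $c(n+1)^2$ points, a valuation on $C$ of the variables of $\varphi$, and a family $\VV$ of at most $(|C|+1)^c$ upsets of $C$.
\item Reject unless $C[\VV]$ is free.
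\item For each $a\in C$ take a fresh variable $q_a$, and let $\lambda_a$ be the conjunction of the literals over the variables of $\varphi$ that are true at $a$. Let $\delta$ be the conjunction of the formulae
\begin{align}
&\neg(q_a\wedge q_b) &&(a,b\in C,\ a\ne b),\label{eq:disjoint}\\
&q_a\to\Big(\lambda_a\wedge\bigwedge_{b\ge a}\Diamond q_b\wedge\Box\bigvee_{b\ge a}q_b\Big) &&(a\in C),\label{eq:diagram}\\
&\bigvee_{a\in C}q_a\;\vee\;\bigvee_{V\in\VV}\bigwedge_{a\in V}\Diamond q_a.\label{eq:outside}
\end{align}
Accept iff $\varphi\wedge\Box\delta$ is S4-satisfiable.
\end{enumerate}

\begin{theorem}\label{thm:pspace}
For each finite set $\FF$ of rooted preorders, satisfiability in $\FF$-free preorders is in $\PSPACE$.
\end{theorem}

\begin{proof}
The guessed data and $\delta$ have polynomial size. Step 2 can be carried out in polynomial space by trying all maps, and step 3 by Ladner's theorem \cite{Lad77}. By Savitch's theorem it remains to prove that the algorithm is correct.

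Assume that $\varphi$ is satisfiable in a free frame. Take a model as in Lemma~\ref{lem:chains}, a core $C$ of width at most $c$, and the family $\VV$ of Definition~\ref{def:core}. Being a union of $c$ chains, $C$ has at most $c(n+1)^2$ points, and it has at most $(|C|+1)^c$ upsets. If each $q_a$ is made true exactly at $a$, then $\delta$ holds everywhere. So the algorithm has an accepting run.

Conversely, consider an accepting run. There is a finite S4-model $U$ whose root satisfies $\varphi\wedge\Box\delta$. Let $Q$ be the set of its points that satisfy some $q_a$. By \eqref{eq:diagram}, $Q$ is an upset. Let $W$ be the disjoint union of the models $U\setminus Q$ and $C$, in which we additionally put $u\le a$ whenever $u\in U\setminus Q$ satisfies $\Diamond q_a$ in $U$. By \eqref{eq:diagram} this is a preorder, and $C$ is an upset of it.

Define $\pi\colon U\to W$ to be the identity outside $Q$, and to send the points satisfying $q_a$ to $a$. By \eqref{eq:disjoint}, \eqref{eq:diagram} and the definition of $W$, the map $\pi$ is a p-morphism that preserves the variables of $\varphi$. So $\varphi$ is satisfied in $W$. By \eqref{eq:outside}, each point of $W\setminus C$ is below all points of some $V\in\VV$. Hence $W$ is free by Lemma~\ref{lem:extension}.
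\end{proof}

\subsubsection{Cores of bounded width}\label{sec:cores}

The core will consist of the points that cannot be duplicated without creating a forbidden image. To bound its width, we show that the colourings obtained by duplicating many incomparable points, one at a time, can be merged into a colouring that needs no duplicate. We start with a way of changing colours on an antichain.

\begin{lemma}\label{lem:recolour}
Let $h\colon W\to F_\bot$ be stable and let $a_1,\dots,a_m$ be an antichain. Let $x_1,\dots,x_m\in F_\bot$ be such that $x_j\le h(v)$ whenever $a_j<v$. Then the following map is stable:
\[
g(u)=\begin{cases}x_j&\text{if }u\sim a_j,\\ \bot&\text{if }u<a_j\text{ for some }j,\\ h(u)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The cases are exclusive because the $a_j$ form an antichain. Let $u\le v$. If $u<a_j$ for some $j$, there is nothing to prove. If $u\sim a_j$, then either $v\sim a_j$, or $a_j<v$ and $v$ is below no $a_l$. In both cases $x_j\le g(v)$. If $u$ is below no $a_j$, then neither is $v$, and $g$ agrees with $h$ on both points.
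\end{proof}

\begin{lemma}\label{lem:narrow}
Let $F\in\FF$. A frame that has an $F$-colouring has one whose support has width at most $k^2$.
\end{lemma}

\begin{proof}
Choose an $F$-colouring $f$ whose support has minimal size, and suppose that the support contains an antichain with more than $k^2$ points. Then $k+1$ of these points, say $a_0,\dots,a_k$, have the same colour $y$. Let $x_1,\dots,x_m$, where $m\le k$, be the colours below $y$, and let $x_0=\bot$. Apply Lemma~\ref{lem:recolour} to $f$, $a_0,\dots,a_m$ and $x_0,\dots,x_m$.

The only points affected had values below $y$, and all colours below $y$ still occur. So the result is an $F$-colouring. Its support is contained in that of $f$ and omits $a_0$, contradicting minimality.
\end{proof}

\begin{definition}
Given stable maps $f_1,\dots,f_m\colon W\to F_\bot$, the \emph{word} of a point $u$ is $f_1(u)\cdots f_m(u)$. A word $a_1\cdots a_m$ is \emph{ascending} if $a_1\le\dots\le a_m$, \emph{descending} if $a_1\ge\dots\ge a_m$, and \emph{sparse} if at most one position carries a letter other than $\bot$. The sequence $f_1,\dots,f_m$ is \emph{regular} if the word of each point is ascending, descending or sparse.
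\end{definition}

\begin{lemma}\label{lem:regular}
For all $F$, $d$ and $m$ there is $N$ with the following property. For every frame $W$, every sequence of $N$ stable maps $W\to F_\bot$ whose supports have width at most $d$ has a regular subsequence of length $m$.
\end{lemma}

\begin{proof}
Put $e=d+1$ and $\ell=m+(m+1)e$. Say that an increasing tuple of indices $(i_1,\dots,i_r)$ \emph{realises} the words $f_{i_1}(u)\cdots f_{i_r}(u)$, for $u\in W$. The number of sets of words of length $r$ does not depend on $W$. Apply Ramsey's theorem for $r=1,\dots,\ell$. If $N$ is large enough, we obtain a set $H$ of $m+(m+1)e|F_\bot|$ indices such that, for each $r\le\ell$, all increasing $r$-tuples from $H$ realise the same words.

Choose $m$ indices of $H$ that divide the remaining ones into $m+1$ intervals of $e|F_\bot|$ indices each. We claim that the chosen indices give a regular subsequence.

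Let $a_1\cdots a_m$ be the word of a point $u$ on this subsequence. Each interval contains $e$ indices at which $u$ has the same value. So some tuple from $H$ realises a word of the form
\[
\omega=b_0^e\,a_1\,b_1^e\,a_2\cdots a_m\,b_m^e,
\]
of length $\ell$. By a subword we mean the result of deleting letters. We first observe:

\smallskip
\noindent$(\ast)$ If $\omega_0,\dots,\omega_d$ are subwords of $\omega$ of equal length, and there is a position at which none of them has $\bot$, then for some $s<t$ the words $\omega_s$ and $\omega_t$ are comparable in the componentwise order.
\smallskip

\noindent Indeed, by the choice of $H$ these words are realised on one and the same tuple, by points $u_0,\dots,u_d$. These points lie in the support of the map at the given position. So two of them are comparable, and $(\ast)$ follows because the maps are stable. We now distinguish two cases.

\begin{enumerate}
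\item \emph{Some $b_j$ differs from $\bot$.} For $0\le t\le d$, let $\omega_t$ be $\omega$ without its first $t$ and its last $d-t$ letters. If the block $b_j^e$ starts at position $p$ of $\omega$, then every $\omega_t$ has $b_j$ at position $p$. Take $s<t$ as in $(\ast)$.

Let $q$ be the position of $a_i$ in $\omega$, so that $e<q\le\ell-e$. At position $q-t$, the words $\omega_s$ and $\omega_t$ have the letters $b_{i-1}$ and $a_i$, respectively. At position $q-s$ they have $a_i$ and $b_i$. Hence $\omega_s\le\omega_t$ gives $b_{i-1}\le a_i\le b_i$ for all $i$, and $a_1\cdots a_m$ is ascending. In the same way, if $\omega_s\ge\omega_t$ then it is descending.

\item \emph{All $b_j$ equal $\bot$.} Suppose that $a_i\ne\bot$ and $a_j\ne\bot$ for some $i<j$. The words $a_i\,\bot^t\,a_j\,\bot^{d-t}$, for $0\le t\le d$, are subwords of $\omega$. They all begin with $a_i$ and are pairwise incomparable, contradicting $(\ast)$. So $a_1\cdots a_m$ is sparse.\qedhere
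\end{enumerate}
\end{proof}

We can now merge colourings. Recall that $V_w$ is the set of points strictly above $w$.

\begin{lemma}\label{lem:merge}
For each $F\in\FF$ there is $N$ with the following property. If $w_1,\dots,w_N$ is an antichain in a frame $W$, and each $W[\{V_{w_i}\}]$ has an $F$-colouring, then $W$ has an $F$-colouring.
\end{lemma}

\begin{proof}
For each $i$ choose an $F$-colouring of $W[\{V_{w_i}\}]$ as in Lemma~\ref{lem:narrow}. Let $f_i$ be its restriction to $W$, and let $S_i$ be the support of $f_i$. Call a colour \emph{missing for $i$} if it is not in $f_i(W)$. A missing colour is the colour of a new point, so
\begin{equation}\label{eq:missing}
x\le f_i(v)\quad\text{whenever $x$ is missing for $i$ and }w_i<v.
\end{equation}
For each other colour $x$ choose a point $z_i^x\in W$ with $f_i(z_i^x)=x$.

We pass to a subsequence four times. Each step retains as many indices as we wish, provided that it starts with enough of them, and the bounds do not depend on $W$.
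\begin{enumerate}
\item By the pigeonhole principle, we make the set of missing colours independent of $i$. Let it be $\{x_1,\dots,x_m\}$, where $m\le k$.
\item We ensure that $w_j\notin S_i$ for $i\ne j$. Each $S_i$ contains at most $k^2$ of the points $w_j$. So the graph with an arc from $i$ to $j\ne i$ whenever $w_j\in S_i$ has out-degree at most $k^2$. Such a graph is a union of $2k^2+1$ independent sets, and we keep the largest.
\item By Lemma~\ref{lem:regular}, we make the sequence of the maps $f_i$ regular. We assign to each point of $W$ exactly one \emph{kind} (ascending, descending or sparse) that describes its word. This assignment is not changed afterwards. It remains correct for subsequences.
\item By the pigeonhole principle, we make the kind of $z_i^x$ independent of $i$, for each non-missing colour $x$.
\end{enumerate}
For $N$ large enough we are left with $k+2$ indices, which we rename $0,\dots,k+1$ in increasing order.

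By regularity, each word $f_0(u)\cdots f_{k+1}(u)$ has a greatest letter. Let $h(u)$ be such a letter. The map $h$ is stable: if $u\le v$ and $h(u)=f_i(u)$, then $h(u)\le f_i(v)\le h(v)$.

For a non-missing colour $x$, put $z^x=z^x_{k+1}$ if the points $z_i^x$ are of the ascending kind, and $z^x=z^x_0$ otherwise. In all three cases $x$ is a greatest letter of the word of $z^x$. Moreover, the points $z^x$ are pairwise distinct. Indeed, two of them either have different kinds, or have different colours under the same map $f_0$ or $f_{k+1}$. We can therefore choose $h$ so that $h(z^x)=x$ for every non-missing $x$.

It remains to supply the missing colours. By \eqref{eq:missing}, we have $x_j\le f_j(v)\le h(v)$ whenever $1\le j\le m$ and $w_j<v$. So Lemma~\ref{lem:recolour}, applied to $h$ and $w_1,\dots,w_m$, yields a stable map $g$ with $g(w_j)=x_j$. Each $z^x$ lies in the upset $S_0\cup S_{k+1}$, which by step 2 contains none of $w_1,\dots,w_m$. Hence $z^x$ is below none of these points, and $g(z^x)=h(z^x)=x$. Thus $g$ is an $F$-colouring of $W$.
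\end{proof}

\begin{lemma}\label{lem:core}
There is a constant $c$, depending only on $\FF$, such that every free frame has a core of width at most $c$.
\end{lemma}

\begin{proof}
Let $N$ satisfy Lemma~\ref{lem:merge} for all $F\in\FF$, and put $c=N|\FF|$. Given a free frame $W$, choose a maximal family $\UU$ of upsets of $W$ such that $W'=W[\UU]$ is free. There is one because $W[\emptyset]=W$.

If $V\in\UU$ and $V'\supseteq V$ is an upset of $W$, then $W[\UU\cup\{V'\}]$ is free, by Lemma~\ref{lem:extension} applied to its upset $W$ and to the family $\UU$. So $V'\in\UU$ by maximality. Since $w\le w'$ implies $V_{w'}\subseteq V_w$, it follows that
\[
C=\{w\in W: V_w\notin\UU\}
\]
is an upset of $W$.

We check that $C$ is a core. Let $u\in W\setminus C$, and choose $a\ge u$ maximal in $W\setminus C$. Then $V_a\in\UU$ and $V_a\subseteq C\cap\up u$, so $C\cap\up u\in\UU$. The frame $C[\VV]$ of Definition~\ref{def:core} is therefore an upset of $W'$, and hence it is free.

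Finally, let $w\in C$. The set $V_w$ is the same in $W$ and in $W'$, and $W'[\{V_w\}]=W[\UU\cup\{V_w\}]$ is not free, by maximality. If $C$ contained an antichain with more than $c$ points, then for $N$ of these points the frames $W'[\{V_w\}]$ would have $F$-colourings for the same $F\in\FF$. By Lemma~\ref{lem:merge}, $W'$ would not be free.
\end{proof}

\subsection{The dichotomy}\label{sec:dichotomy}

\begin{theorem}\label{thm:dichotomy}
A consistent, finitely axiomatisable $\IPC$-stable logic is $\PSPACE$-complete if it is contained in $\KC$, and $\coNP$-complete otherwise. The same holds for {\rm S4}-stable logics, with {\rm S4.2} in place of $\KC$.
\end{theorem}

\begin{proof}
Let $L$ be the logic and $\FF$ the set given by Lemma~\ref{lem:toframes}, and let $k$ be as above. In the modal case, $\varphi\notin L$ iff $\neg\varphi$ is satisfiable in a free preorder. In the intuitionistic case $\FF$ consists of partial orders, so a preorder is free iff its skeleton is. Hence $\varphi\notin L$ iff $\neg T(\varphi)$ is satisfiable in a free preorder, where $T$ is the G\"odel translation. In both cases $L\in\PSPACE$ by Theorem~\ref{thm:pspace}. The rest of the proof follows familiar lines, cf.\ \cite{CZ97,ON80}.

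\begin{enumerate}
\item \emph{No member of $\FF$ has a greatest point.} Then all frames with a greatest point are free, so $L$ is contained in $\KC$, respectively in S4.2. An implicational formula $\varphi\notin\IPC$ has a finite countermodel. This remains a countermodel if we add a greatest point at which all variables are true. Hence, for implicational $\varphi$, we have $\varphi\in\IPC$ iff $\varphi\in L$, respectively iff $T(\varphi)\in L$. The implicational fragment of $\IPC$ is $\PSPACE$-hard \cite{Sta79}, and therefore so is $L$.

\item \emph{Some $F\in\FF$ has a greatest point $t$.} Given an antichain with $|F|$ points, Lemma~\ref{lem:recolour} turns the constant map $t$ into an $F$-colouring. So free frames have width less than $k$. Thus $L$ contains an axiom of bounded width, and it is not contained in $\KC$, respectively in S4.2.

By Lemma~\ref{lem:chains}, a formula that is satisfiable in a free frame is satisfiable in one with at most $k(n+1)^2$ points. We guess such a model, check the formula, and check that the width is less than $k$. Freeness can then be tested in polynomial time. Indeed, for $F'\in\FF$, a stable map to the skeleton of $F'$ is determined by the preimages of the at most $k$ principal upsets. The frame has polynomially many upsets, so we can list all these maps. Now $F'$ is a stable image iff, for one of them, every cluster of $F'$ has at least as many preimages as it has points. So $L\in\coNP$.

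As $L$ is consistent, the classical tautologies reduce to it: directly in the modal case, and by Glivenko's theorem in the intuitionistic case.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
To find out which case applies to a given stable logic, it suffices to test its axioms in the decidable logic $\KC$, respectively S4.2.
\end{remark}

\subsection{From constraint satisfaction to a K4-stable logic}\label{sec:k4}

We now return to arbitrary transitive frames. Our reduction starts from the following problem. The input consists of Boolean circuits that recognise the clauses of a 3-CNF $\Phi$ with set of variables $Z=\{0,1\}^n$, and a subset $X\subseteq Z$. The input is \emph{positive} if some assignment to $X$ has no extension satisfying $\Phi$.

This problem is $\NEXP^{\NP}$-hard by the usual argument. Each language in that class has a definition $\exists y_1\forall y_2\,P(w,y_1,y_2)$, where $y_1,y_2$ have exponential length and $P$ is decidable in polynomial time, see, e.g., \cite{Luc16}. Take for $\Phi$ the Cook--Levin formula stating that $P$ fails, and for $X$ the bits of $y_1$. Circuits recognising $X$ and the clauses can be computed from $w$ in polynomial time, as in \cite{PY86}.

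\subsubsection*{The frames}

We use a fixed set $\mathcal N$ of \emph{constraint names}: $\mathsf{eq}$, $\mathsf{ne}$, $\mathsf{set}_0$, $\mathsf{set}_1$, and $\mathsf{cl}_\varepsilon$ for $\varepsilon\in\{0,1\}^3$. For each $q\in\{1,2,3\}\cup\mathcal N$ fix a non-empty finite strict linear order $B_q$. These orders are disjoint and have pairwise different sizes.

\begin{definition}
For a finite set $D$ and $I\subseteq\mathcal N\times D^3$, the frame $G(D,I)$ consists of:
\begin{itemize}
\item the \emph{value points} $(j,a)$, for $j\in\{1,2,3\}$ and $a\in D$, each seeing only itself;
\item the \emph{constraints} $(\rho,a_1,a_2,a_3)\in I$, each seeing itself and $(1,a_1)$, $(2,a_2)$, $(3,a_3)$;
\item for $j\in\{1,2,3\}$, the points of $B_j$, each seeing the later points of $B_j$ and all points $(j,a)$;
\item for $\rho\in\mathcal N$, the points of $B_\rho$, each seeing the later points of $B_\rho$, all constraints named $\rho$, and all value points;
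\item a reflexive root $r$.
\end{itemize}
The \emph{base} is the set $B=\{r\}\cup\bigcup_qB_q$, which is the same in all these frames. A stable map between two of them is \emph{based} if its image contains $B$.
\end{definition}

These frames are transitive, and their irreflexive points are exactly the points of the orders $B_q$. A \emph{solution} of $(D,I)$ in $(D',I')$ is a triple of maps $h_1,h_2,h_3\colon D\to D'$ such that $(\rho,a_1,a_2,a_3)\in I$ implies $(\rho,h_1(a_1),h_2(a_2),h_3(a_3))\in I'$. A solution \emph{induces} a based map $G(D,I)\to G(D',I')$, which fixes $B$, sends $(j,a)$ to $(j,h_j(a))$, and acts componentwise on constraints.

\begin{lemma}\label{lem:based}
Every based map $h\colon G(D,I)\to G(D',I')$ is induced by a solution.
\end{lemma}

\begin{proof}
Each irreflexive point of the target has a preimage, which must be irreflexive. The two frames have the same irreflexive points, so $h$ permutes them. A relation-preserving permutation of a finite frame is an automorphism. Since the orders $B_q$ have different sizes, $h$ fixes all their points. It also fixes $r$, because $h(r)$ sees the whole image of $h$, and only $r$ sees $r$.

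The last point of $B_j$ sees $(j,a)$, and hence it sees $h(j,a)$. So $h(j,a)$ has the form $(j,h_j(a))$. For the same reason, the image of a constraint $(\rho,a_1,a_2,a_3)$ is a value point or a constraint named $\rho$. This image sees the three distinct points $(j,h_j(a_j))$, so it is the constraint $(\rho,h_1(a_1),h_2(a_2),h_3(a_3))$.
\end{proof}

Define $T_1,T_2\subseteq\mathcal N\times\{0,1\}^3$ by allowing, for each name, the following triples:
\[
\begin{array}{c|cccc}
&\mathsf{eq}&\mathsf{cl}_\varepsilon&\mathsf{set}_b&\mathsf{ne}\\\hline
T_1&000,\ 111&\text{all but }\varepsilon&bbb&\text{all}\\
T_2&\text{all}&\text{all}&\text{all}&\text{all but }111
\end{array}
\]
Let $\FF$ consist of
\begin{enumerate}
\item all subframes of $G(\{0,1\},T_1)$ that contain $B$, and
\item all subframes of $G(\{0,1\},T_2)$ that contain $B$, $(\mathsf{set}_0,1,1,1)$ and $(\mathsf{set}_1,1,1,1)$.
\end{enumerate}
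Here a subframe is any subset with the induced relation. Thus $\FF$ is a fixed finite set of frames with reflexive roots. A model will choose an assignment to $X$ by realising constraints named $\mathsf{set}_b$. The second group of forbidden images makes this choice consistent, and the first prevents it from extending to a satisfying assignment.

\subsubsection*{The formula}

Given an input $(\Phi,X)$, let $A\subseteq\mathcal N\times Z^3$ consist of:
\begin{itemize}
\item $(\mathsf{eq},x,x,x)$ for $x\in Z$, and $(\mathsf{ne},x,y,y)$ for distinct $x,y\in Z$;
\item $(\mathsf{set}_b,x,x,x)$ for $x\in X$ and $b\in\{0,1\}$;
\item $(\mathsf{cl}_\varepsilon,x_1,x_2,x_3)$ for each clause $(x_1\ne\varepsilon_1)\vee(x_2\ne\varepsilon_2)\vee(x_3\ne\varepsilon_3)$ of $\Phi$.
\end{itemize}
Take three $n$-tuples $\bar v_1,\bar v_2,\bar v_3$ of propositional variables. Using auxiliary variables for the gates of the circuits, we compute Boolean formulae $\alpha_\rho$ with the following property: $(\rho,x_1,x_2,x_3)\in A$ iff the assignment $\bar v_1=x_1$, $\bar v_2=x_2$, $\bar v_3=x_3$ extends to one that satisfies $\alpha_\rho$.

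Let $\Lambda=G(\{*\},\mathcal N\times\{*\}^3)$. In $\mathrm{map}(\Lambda)$, write $p_j$ for the variable of $(j,*)$ and $p_\rho$ for the variable of $(\rho,*,*,*)$. Put $\beta_j=p_j\vee\bigvee_\rho p_\rho$. Let $\chi$ be the conjunction of the formulae
\[
p_\rho\to\alpha_\rho\qquad\text{and}\qquad(\beta_j\wedge l)\to\Box(\beta_j\to l),
\]
where $\rho\in\mathcal N$, $j\in\{1,2,3\}$, and $l$ is a literal over $\bar v_j$. The formula
\[
\theta=\mathrm{map}(\Lambda)\wedge\bigwedge_{x\in B}\Diamond^+p_x\wedge\Box^+\chi
\]
is computable from the input in polynomial time.

\begin{lemma}\label{lem:reduction}
The formula $\theta$ is satisfiable in an $\FF$-free frame iff $(\Phi,X)$ is positive.
\end{lemma}

\begin{proof}
Assume that the assignment $\sigma\colon X\to\{0,1\}$ has no extension satisfying $\Phi$. Let $I$ be $A$ without the constraints $(\mathsf{set}_b,x,x,x)$ for which $b\ne\sigma(x)$. We define a valuation on $G(Z,I)$. The variables of $\mathrm{map}(\Lambda)$ describe the unique based map to $\Lambda$. At $(j,x)$ we put $\bar v_j=x$. At $(\rho,x_1,x_2,x_3)$ we put $\bar v_j=x_j$ for all $j$, and choose the auxiliary variables so that $\alpha_\rho$ holds. Then $\theta$ holds at the root.

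Suppose that $G(Z,I)$ has a stable image in $\FF$. By Lemma~\ref{lem:based} the map is induced by a solution $h_1,h_2,h_3$.
\begin{enumerate}
\item If the image is in the first group, the constraints named $\mathsf{eq}$ give $h_1=h_2=h_3$. The constraints named $\mathsf{set}_b$ and $\mathsf{cl}_\varepsilon$ show that this assignment extends $\sigma$ and satisfies $\Phi$.
\item If the image is in the second group, there are constraints $(\mathsf{set}_0,x,x,x)$ and $(\mathsf{set}_1,y,y,y)$ in $I$ with $h_j(x)=h_j(y)=1$ for all $j$. Since $\sigma(x)\ne\sigma(y)$, we have $x\ne y$. So $(\mathsf{ne},x,y,y)\in I$, and this constraint is sent to $(\mathsf{ne},1,1,1)\notin T_2$.
\end{enumerate}
Both cases are contradictory, so $G(Z,I)$ is free.

Conversely, assume that $\theta$ holds at a point of a free frame. Let $W$ be the upset generated by this point; it is free as well. For $u\in W$, let $x_1,x_2,x_3$ be the values of $\bar v_1,\bar v_2,\bar v_3$ at $u$, and put
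\[
g(u)=\begin{cases}y&\text{if $p_y$ holds at $u$, where }y\in B,\\ (j,x_j)&\text{if $p_j$ holds at }u,\\ (\rho,x_1,x_2,x_3)&\text{if $p_\rho$ holds at }u.\end{cases}
\]
Let $I$ be the set of constraints in the image of $g$. The conjuncts $p_\rho\to\alpha_\rho$ give $I\subseteq A$. By $\mathrm{map}(\Lambda)$ and the other conjuncts of $\chi$, the map $g\colon W\to G(Z,I)$ is stable. Its image contains $B\cup I$.

Suppose that $I$ contains both $(\mathsf{set}_0,x,x,x)$ and $(\mathsf{set}_1,x,x,x)$ for some $x$. Let $h_1=h_2=h_3$ be the characteristic function of $\{x\}$. This is a solution of $(Z,I)$ in $(\{0,1\},T_2)$, because each constraint named $\mathsf{ne}$ involves two distinct variables. Composing the induced map with $g$, we map $W$ onto a frame of the second group. This is impossible.

So there is $\sigma\colon X\to\{0,1\}$ such that $\sigma(x)=b$ whenever $(\mathsf{set}_b,x,x,x)\in I$. If an extension $\tau$ of $\sigma$ satisfied $\Phi$, then $\tau,\tau,\tau$ would be a solution of $(Z,I)$ in $(\{0,1\},T_1)$. Composing again with $g$, we would map $W$ onto a frame of the first group. Hence $(\Phi,X)$ is positive.
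\end{proof}

\begin{theorem}\label{thm:k4}
Every finitely axiomatisable {\rm K4}-stable logic is in $\coNEXP^{\NP}$, and some such logic is $\coNEXP^{\NP}$-complete.
\end{theorem}

\begin{proof}
Let $L=\mathrm{K4}+\alpha$ be K4-stable. By filtration, a formula with $n$ subformulae lies outside $L$ iff it is refuted in a frame with at most $2^n$ points that validates $\alpha$. We guess the model, and check the validity of $\alpha$ in its frame by one query to an $\NP$ oracle.

For the second claim take the logic of the $\FF$-free frames, with $\FF$ as above. It is K4-stable and finitely axiomatisable by Lemma~\ref{lem:tologics}. By Lemma~\ref{lem:reduction}, it contains $\neg\theta$ iff $(\Phi,X)$ is not positive.
\end{proof}

\section{Applications to hypersequent calculi}\label{sec:app}

A hypersequent is a finite multiset $\Gamma_1\Rightarrow\Pi_1\mid\dots\mid\Gamma_m\Rightarrow\Pi_m$ of intuitionistic sequents, and $\HLJ$ is the hypersequent version of Gentzen's calculus LJ, including cut \cite{Avr91,CGT08}. A rule is \emph{structural} if it is built from metavariables without connectives, and its premisses and conclusion share an arbitrary side hypersequent $G$.

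Reading the comma as $\wedge$, the arrow as $\le$ and the bar as ``or'' turns a structural rule into a universal sentence in the language $\{0,\wedge,1\}$. For a set $\mathbb H$ of structural rules, $\HLJ+\mathbb H$ is sound and complete for the Heyting algebras that satisfy these sentences \cite{CGT17,Lau19}.

\begin{corollary}\label{cor:hyper}
Let $\mathbb H$ be a finite set of structural hypersequent rules, and suppose that the logic $L$ of $\HLJ+\mathbb H$ is consistent. Then $L$ is $\PSPACE$-complete if $L\subseteq\KC$, and $\coNP$-complete otherwise.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:dichotomy} only uses that $L$ is the logic of the $\FF$-free partial orders, for a finite set $\FF$ of rooted partial orders. We verify this along the lines of \cite{Lau19}.

Let $\mathcal K$ be the class of finite partial orders whose algebras of upsets satisfy the sentences associated with $\mathbb H$. These sentences are inherited by bounded sublattices. So $\mathcal K$ is closed under partially ordered stable images, and hence under rooted upsets. If a Heyting algebra refutes $\varphi$, then so does the finite bounded sublattice generated by the values of the subformulae of $\varphi$. Therefore $L$ is the logic of $\mathcal K$.

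Let each of the sentences have at most $m$ variables. A sentence that fails in the algebra of upsets of $W$ fails in a bounded sublattice with at most $m$ generators. This sublattice is the algebra of upsets of a stable image of $W$ with at most $2^m$ points. We can thus take for $\FF$ the rooted partial orders outside $\mathcal K$ that have at most $2^m$ points.
\end{proof}

By \cite{CGT08}, the corollary covers every consistent extension of $\IPC$ by finitely many $\mathcal P_3$ axioms. It also covers the extensions of LJ by the two-level systems of rules that translate structural hypersequent rules, since Ciabattoni and Genco \cite{CG18} proved that these derive the same sequents as the hypersequent calculi. In particular, derivability in each of these calculi reduces in polynomial time to derivability in LJ.

\begin{example}
The rules
\[
\frac{G\mid\Sigma,\Gamma\Rightarrow\Pi\qquad G\mid\Sigma',\Gamma'\Rightarrow\Pi'}{G\mid\Sigma',\Gamma\Rightarrow\Pi\mid\Sigma,\Gamma'\Rightarrow\Pi'}
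\qquad\qquad
\frac{G\mid\Sigma,\Sigma'\Rightarrow}{G\mid\Sigma\Rightarrow\;\mid\Sigma'\Rightarrow}
\]
yield G\"odel logic and $\KC$, which are $\coNP$-complete and $\PSPACE$-complete, respectively. By Corollary~\ref{cor:hyper}, every finite set of structural rules that preserves consistency yields a logic polynomially equivalent to one of these two.
\end{example}

\smallskip

\noindent\textbf{Final Remark.} Finite axiomatisability cannot be dropped from Theorem~\ref{thm:dichotomy}: there are continuum many stable logics over $\IPC$ and over S4 \cite{BB17,BBI18}, so most of them are undecidable. The role of reflexivity can be located in Lemma~\ref{lem:recolour}. Over K4 a reflexive point cannot receive an irreflexive colour, and the frames of Section~\ref{sec:k4} exploit exactly this. Finally, the constant $c$ comes from Ramsey's theorem, and our bounds concern one logic at a time. We leave open the complexity of the problem in which the axioms or rules are part of the input.

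\end{document}
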